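\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\hh}{\mathcal H^{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\title{A short proof of second-order regularity\\ for parabolic $p$-Laplace problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cianchi and Maz'ya proved that $|\nabla u|^{p-2}\nabla u\in L^2((0,T);W^{1,2}(\Om))$ when $u$ solves a Cauchy--Dirichlet problem for the $p$-Laplacian with right-hand side in $L^2$ and initial datum in $W^{1,p}_0$. The domain is convex, or its weak curvatures obey a capacitary condition. A self-contained proof is given for equations and systems, including the elliptic estimate on which the result depends. It works in one boundary chart at a time, with one sequence of uniformly elliptic problems whose limit is identified by Fatou's lemma.
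\end{abstract}

\section{Introduction}

This note concerns the problem
\begin{equation}\label{P}
\begin{cases}
u_t-\dv A(\nabla u)=f & \text{in } \Om_T=\Om\times(0,T)\\
u=0 & \text{on } \partial\Om\times(0,T)\\
u(\cdot,0)=\psi & \text{in } \Om,
\end{cases}
\qquad\qquad A(\xi)=|\xi|^{p-2}\xi,
\end{equation}
where $\Om\subset\R^n$ is open, $1<p<\infty$, the unknown $u$ takes values in $\R^N$, and
\begin{equation}\label{data}
f\in L^2(\Om_T),\qquad \psi\in W^{1,p}_0(\Om).
\end{equation}
Under minimal assumptions on $\partial\Om$, Cianchi and Maz'ya \cite{CMpar} showed that
\begin{equation}\label{goal}
A(\nabla u)\in L^2((0,T);W^{1,2}(\Om))
\end{equation}
if $N=1$ or $p\ge2$. Our purpose is to prove this theorem, in the same generality, by simpler means.

As in \cite{CMpar}, one first shows that $u_t\in L^2(\Om_T)$, and then reads \eqref{P} as an elliptic problem at almost every time. The difficulty lies in the elliptic estimate, which \cite{CMpar} takes from \cite{CMeq,CMsys}. There it is derived for functions in $C^3(\Om)\cap C^2(\overline\Om)$ on smooth domains. Reaching the general case takes successive approximations of the operator, the domain and the datum. These rest on three further bodies of work: classical regularity up to the boundary for quasilinear problems; the approximation of $\Om$ by smooth domains with a capacitary control of their curvatures, developed in \cite{CMsys} and \cite{An}; and the theory of elliptic problems with integrable data \cite{CMapp}.

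None of the three is needed below. Two observations replace them.

First, the domain need only be smoothed in one chart. In flat coordinates, the capacitary condition is a weighted trace inequality. Translating and averaging shows that it survives mollification of the boundary graph. Since our estimate is local, different charts never have to be glued together.

Second, the approximating problems can be built from the solution itself. We mollify its flux, take the divergence as the new right-hand side, and make the operator linear for very small and very large gradients. The resulting solutions are only required to be in $W^{2,2}$, which difference quotients provide. One pointwise inequality, \eqref{key} below, then both bounds their fluxes and identifies the limit.

We take for granted only standard facts on Sobolev spaces and the existence of weak solutions to \eqref{P} from \cite{Lions}, which already enters the statement of the theorem.

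Let us close with the origin of the other ingredients, all of which are reproved here. The pointwise inequality \eqref{point} is a form of those of \cite{CMeq,CMsys}, which were refined in \cite{BCDM,MPZ}. Writing it in terms of the flux alone, and pairing it with an identity for vector fields, follows \cite{GM} in the interior and \cite{ACCFM} up to the boundary. These are the arguments closest to ours; the global results among them still go through smooth approximation of the whole domain. Identity \eqref{gris} is a case of \cite[Theorem 3.1.1.1]{Gr}, and the truncation argument for \eqref{trace} is Maz'ya's \cite{Ma}. Mollified and shifted graphs are the starting point of \cite{An}. Local approximation near a convex boundary is used for gradient bounds in \cite{BL,BDLS}. The bound for $u_t$ is classical \cite{Br,FS}; we obtain it with the time mollification of \cite{La}, in the spirit of \cite{BDM}. The treatment of approximable solutions condenses that of \cite{BG,BBGGPV,Pr,CMpar}.

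\section{Main results}

Let $|\Om|<\infty$ and $p'=\frac p{p-1}$. For $f\in L^{p'}((0,T);W^{-1,p'}(\Om))$ and $\psi\in L^2(\Om)$, problem \eqref{P} has exactly one \emph{weak solution} \cite[Chapter 2, Section 1]{Lions}. This is a function $u\in C([0,T];L^2(\Om))\cap L^p((0,T);W^{1,p}_0(\Om))$, with $u(\cdot,0)=\psi$, which satisfies the equation in $L^{p'}((0,T);W^{-1,p'}(\Om))$. Data as in \eqref{data} are covered if $p\ge2$.

When $N=1$, the following notion serves for every $p>1$. A function $u\in C([0,T];L^1(\Om))\cap L^1((0,T);W^{1,1}_0(\Om))$ is an \emph{approximable solution} if there are $f_k\in C^\infty_0(\Om_T)$ and $\psi_k\in C_0^\infty(\Om)$, converging in $L^1$ to $f$ and $\psi$, whose weak solutions $u_k$ satisfy
\[
u_k\to u\ \text{ in } C([0,T];L^1(\Om)),\qquad (u_k,\nabla u_k)\to(u,\nabla u)\ \text{ a.e.\ in }\Om_T.
\]
The size of the data will be measured by
\[
\mathcal E(f,\psi)=\Big(\|f\|_{L^2(\Om_T)}^2+\tfrac2p\|\nabla\psi\|_{L^p(\Om)}^p\Big)^{1/2}.
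\]

\begin{theorem}\label{exist}{\bf [Approximable solutions]}
Let $N=1$, $1<p<\infty$ and $|\Om|<\infty$. Under assumption \eqref{data}, problem \eqref{P} has exactly one approximable solution $u$. It belongs to $L^\infty((0,T);W^{1,p}_0(\Om))$, and
\begin{equation}\label{energy}
\|u_t\|_{L^2(\Om_\tau)}^2+\tfrac2p\|\nabla u(\cdot,\tau)\|_{L^p(\Om)}^p\le\mathcal E(f,\psi)^2\qquad\text{for }\tau\in(0,T].
\end{equation}
\end{theorem}

In the second-order estimates, $n\ge2$ and one of the following alternatives holds:
\begin{equation}\label{cases}
\text{(a)}\quad N=1,\ \ 1<p<\infty;\qquad\qquad\text{(b)}\quad N\ge1,\ \ 2\le p<\infty.
\end{equation}
By \emph{the solution} to \eqref{P} we mean the approximable one in case (a), and the weak one in case (b).

Let $\Om$ be a bounded Lipschitz domain with Lipschitz constant at most $L$. Thus, near each boundary point and in suitable orthonormal coordinates $x=(x',x_n)$, it coincides with $\{x_n>\varphi(x')\}$, where $|\nabla\varphi|\le L$. We write $\partial\Om\in W^{2,1}$ if these functions $\varphi$ are of class $W^{2,1}$. The weak second fundamental form $\mathcal B$ is then represented in the coordinates $x'$ by $\nabla^2\varphi/\sqrt{1+|\nabla\varphi|^2}$. The metric is $I+\nabla\varphi\otimes\nabla\varphi$, and so
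\begin{equation}\label{curv}
|\nabla^2\varphi|\,dx'\le(1+L^2)\,|\mathcal B|\,d\hh .
\end{equation}
For $r\in(0,1)$, let
\[
\mathcal K_\Om(r)=\sup_{x\in\partial\Om}\ \sup_{E\subset\partial\Om\cap B_r(x)}\frac{\int_E|\mathcal B|\,d\hh}{\capa_{B_1(x)}(E)},
\]
where $\capa_{B_1(x)}(E)$ is the infimum of $\int|\nabla v|^2$ over the Lipschitz functions $v$ with compact support in $B_1(x)$ and $v\ge1$ on $E$.

Next, let $X=L^{n-1,\infty}$ if $n\ge3$, and $X=L^{1,\infty}\log L$ if $n=2$. For $S\subset\partial\Om$, the norm is
\[
\|h\|_{X(S)}=\sup_{0<s<\hh(S)}\Theta(s)\int_0^sh^*(\sigma)\,d\sigma,\qquad
\Theta(s)=\begin{cases}s^{\frac{2-n}{n-1}}&\text{if }n\ge3\\ \log(1+C_0/s)&\text{if }n=2.\end{cases}
\]
Here $h^*$ is the decreasing rearrangement of $|h|$, and $C_0>\hh(\partial\Om)$ is fixed.

\begin{theorem}\label{main}{\bf [Minimal boundary regularity]}
Assume \eqref{data} and \eqref{cases}, and let $\Om$ be a bounded Lipschitz domain with $\partial\Om\in W^{2,1}$. There is a constant $c_1=c_1(n,p,L)>0$ such that, if
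\begin{equation}\label{capcond}
\lim_{r\to0^+}\mathcal K_\Om(r)<c_1,
\end{equation}
then the solution $u$ to \eqref{P} satisfies \eqref{goal}, the equation holds a.e.\ in $\Om_T$, and
\begin{equation}\label{est}
\|A(\nabla u)\|_{L^2((0,T);W^{1,2}(\Om))}\le C\big(\|f\|_{L^2(\Om_T)}+\|\nabla\psi\|_{L^p(\Om)}^{p/2}\big)
\end{equation}
with $C=C(n,N,p,\Om)$. Moreover, for a suitable $c_2=c_2(n,p,L)>0$, condition \eqref{capcond} follows from
\begin{equation}\label{Xcond}
\lim_{r\to0^+}\ \sup_{x\in\partial\Om}\|\mathcal B\|_{X(\partial\Om\cap B_r(x))}<c_2.
\end{equation}
\end{theorem}

\begin{theorem}\label{convex}{\bf [Convex domains]}
Assume \eqref{data} and \eqref{cases}. The conclusions of Theorem \ref{main} about $u$ hold in every bounded convex open set $\Om$.
\end{theorem}

These statements comprise all the theorems of \cite{CMpar}. The last two will be deduced from the following version of the elliptic results of \cite{CMeq,CMsys}.

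\begin{theorem}\label{ell}{\bf [Stationary estimate]}
Assume \eqref{cases}. Let $\Om$ be bounded and convex, or be as in Theorem \ref{main} and satisfy \eqref{capcond}. If $u\in W^{1,p}_0(\Om)$ and the distribution $g=-\dv A(\nabla u)$ belongs to $L^2(\Om)$, then $A(\nabla u)\in W^{1,2}(\Om)$ and
\[
\|A(\nabla u)\|_{W^{1,2}(\Om)}\le C(n,N,p,\Om)\,\|g\|_{L^2(\Om)}.
\]
\end{theorem}

\begin{remark}{\bf [Constants]}
The proof works with
\begin{equation}\label{const}
c_1=\frac{\gamma}{64\,n\,\ell^{8}},\qquad\text{where}\quad\gamma=\min\{p-1,(p-1)^{-2}\},\quad\ell=1+L.
\end{equation}
Thus $c_1$ is independent of $N$ and of the diameter of $\Om$. The constant in \eqref{est} is independent of $T$.
\end{remark}

\begin{remark}{\bf [Intervals]}
The results also hold if $n=1$ and $\Om$ is a bounded interval. In that case $A(u')'=-g$, so only Step 1 of the proof of Theorem \ref{ell} is needed.
\end{remark}

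\section{Proofs}

We shall often use the strict monotonicity of $A$, namely
\[
F(\xi,\eta):=(A(\xi)-A(\eta))\cdot(\xi-\eta)>0\qquad\text{if }\xi\ne\eta.
\]

\begin{lemma}\label{time}
Let $N\ge1$ and $1<p<\infty$. If $u$ is a weak solution to \eqref{P} whose data also satisfy \eqref{data}, then $u(\cdot,\tau)\in W^{1,p}_0(\Om)$ for all $\tau$, and \eqref{energy} holds.
\end{lemma}

\begin{proof}
For $h>0$, set
\[
u^h(t)=e^{-t/h}\psi+\frac1h\int_0^te^{(s-t)/h}u(s)\,ds,\qquad z=(u^h)_t=\frac{u-u^h}h.
\]
Then $z\in C([0,T];L^2(\Om))\cap L^p((0,T);W^{1,p}_0(\Om))$, $z(0)=0$, and $u_t=z+hz_t$. In the duality of $W^{1,p}_0(\Om)\cap L^2(\Om)$ one has $\int_0^\tau\langle z_t,z\rangle\,dt=\frac12\|z(\tau)\|_{L^2}^2\ge0$. By monotonicity,
\[
A(\nabla u)\cdot\nabla z\ge A(\nabla u^h)\cdot\nabla z=\tfrac1p\,\partial_t|\nabla u^h|^p.
\]
Testing the equation with $z$ therefore gives
\[
\int_{\Om_\tau}|z|^2+\frac1p\int_\Om|\nabla u^h(\tau)|^p\le\frac1p\int_\Om|\nabla\psi|^p+\int_{\Om_\tau}f\cdot z.
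\]
By Young's inequality, $u^h$ satisfies \eqref{energy}. Since $u^h\to u$ in $C([0,T];L^2(\Om))$ as $h\to0$, weak compactness and lower semicontinuity complete the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{exist}]
Let $v,\bar v$ be weak solutions with smooth compactly supported data $(f_1,\psi_1)$ and $(f_2,\psi_2)$. Put $z=v-\bar v$ and $\delta=\|f_1-f_2\|_{L^1(\Om_T)}+\|\psi_1-\psi_2\|_{L^1(\Om)}$. For $\sigma>0$, define $\Lambda_\sigma$ by $\Lambda_\sigma(0)=0$ and $\Lambda_\sigma'(s)=\max\{-1,\min\{s/\sigma,1\}\}$. By Lemma \ref{time}, $z_t\in L^2(\Om_T)$. Testing the difference of the equations with $\Lambda_\sigma'(z)$ yields
\[
\int_\Om\Lambda_\sigma(z(\tau))+\frac1\sigma\int_{\Om_\tau\cap\{|z|<\sigma\}}F(\nabla v,\nabla\bar v)\le\delta.
\]
Let $\sigma\to0$ to get the first inequality below. It implies $|\{|z|\ge1\}|\le T\delta$, and then $\sigma=1$ gives the second:
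\begin{equation}\label{compare}
\sup_{\tau}\|z(\tau)\|_{L^1(\Om)}\le\delta,\qquad\int_{\Om_T}\min\{1,F(\nabla v,\nabla\bar v)\}\le(1+T)\delta.
\end{equation}
By the first inequality, all approximating sequences for the data $(f,\psi)$ converge in $C([0,T];L^1(\Om))$ to one and the same function $u$. This proves uniqueness.

Now choose the smooth data so that $f_k\to f$ in $L^2(\Om_T)$ and $\psi_k\to\psi$ in $W^{1,p}_0(\Om)$. By Lemma \ref{time}, $\{\nabla u_k\}$ is bounded in $L^p(\Om_T)$. By \eqref{compare}, $F(\nabla u_k,\nabla u_j)\to0$ in measure as $k,j\to\infty$. Since $F$ has a positive minimum on each compact set disjoint from the diagonal, $\{\nabla u_k\}$ is a Cauchy sequence in measure, and hence, by the $L^p$ bound, in $L^1(\Om_T)$. Thus $u_k\to u$ in $L^1((0,T);W^{1,1}_0(\Om))$, and a subsequence shows that $u$ is an approximable solution. The remaining assertions pass from $u_k$ to $u$ by weak compactness and lower semicontinuity.
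\end{proof}

We turn to the stationary estimate. For $H=(H^\alpha_{ij})$, with $\alpha\le N$ and $i,j\le n$, set
\[
Q(H)=\sum_{\alpha,i,j}H^\alpha_{ij}H^\alpha_{ji}.
\]
In particular, $Q(\nabla W)=\sum_{i,j}\partial_jW_i\,\partial_iW_j$ for a single vector field $W$. Given an open ball $B$, orthonormal coordinates, and $\phi\in C^\infty(\R^{n-1})$ with $|\nabla\phi|\le L$, write
\[
D=B\cap\{x_n>\phi(x')\},\qquad\Gamma=B\cap\{x_n=\phi(x')\},\qquad\Phi_\phi(y)=(y',y_n+\phi(y')).
\]
The map $\Phi_\phi$ preserves volume, and both it and its inverse are $\ell$-Lipschitz; this remains true if $\phi$ is merely $L$-Lipschitz. We call $D$ an \emph{admissible subset} of $B$ if, with $\gamma$ as in \eqref{const},
\begin{equation}\label{adm}
\int_DQ(\nabla W)\le\int_D(\dv W)^2+\frac\gamma2\int_D|\nabla W|^2
\end{equation}
for every $W\in W^{1,2}(D;\R^n)$ which vanishes near $\partial B$ and whose trace on $\Gamma$ is normal to $\Gamma$. The assumptions on $\partial\Om$ enter only through the next lemma.

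\begin{lemma}\label{geom}
Let $\Om$ be as in Theorem \ref{ell}, with $c_1$ given by \eqref{const}. Each $x_0\in\overline\Om$ is the centre of a ball $B$ having admissible subsets $D_\ep\Subset\Om$, defined for small $\ep>0$, with the following property: if $K\subset\Om$ is compact, then $K\cap B\subset D_\ep$ for all sufficiently small $\ep$.
\end{lemma}

\begin{proof}
\emph{Step 1: an identity.} Let $\phi$, $D$ and $W$ be as above, and put $P=(1+|\nabla\phi|^2)I-\nabla\phi\otimes\nabla\phi$, so that $0\le P\le\ell^2I$. We claim that
\begin{equation}\label{gris}
\int_D\big[(\dv W)^2-Q(\nabla W)\big]=\int_{\R^{n-1}}\tr(P\,\nabla^2\phi)\,W_n(x',\phi(x'))^2\,dx'.
\end{equation}
Here $W$ is extended by zero to $U=\{x_n>\phi\}$. The left-hand side is $q(W,W)$, where
\[
q(Y,Z)=\int_U\Big(\dv Y\,\dv Z-\sum_{i,j}\partial_jY_i\,\partial_iZ_j\Big).
\]
This form is symmetric. Integration by parts shows that it vanishes if $Z\in C_0^\infty(U)$, and hence if $Z\in W^{1,2}_0(U)$. Let $\nu(x)=(\nabla\phi(x'),-1)$, $s=-W_n$ and $Y=s\nu$. The boundary condition says that $W-Y\in W^{1,2}_0(U)$, whence $q(W,W)=q(Y,Y)$. To compute the latter we may assume, by density, that $s\in C_0^\infty(\R^n)$. Its integrand is then the divergence of
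\[
Y\dv Y-(Y\cdot\nabla)Y=s^2\big(\nu\dv\nu-(\nu\cdot\nabla)\nu\big).
\]
The outward vector area element of $\partial U$ is $\nu\,dx'$, and the scalar product of this field with $\nu$ is $s^2\tr(P\,\nabla^2\phi)$. This proves \eqref{gris}.

If $x_0\in\Om$, take $D_\ep=B\Subset\Om$, with $\phi$ a constant whose graph lies below $B$. This set is admissible by \eqref{gris}.

From now on, let $x_0=0\in\partial\Om$. Choose $R\in(0,1)$ so small that $\Om\cap B_R=\{x_n>\varphi\}\cap B_R$, where $\varphi(0)=0$, $\varphi$ is $L$-Lipschitz on $\R^{n-1}$, and $\varphi$ is convex, respectively of class $W^{2,1}$, in $\{|x'|<R\}$. In the second case, also require $\mathcal K_\Om(R)<c_1$. Set $\rho=R/\ell$, so that $\Phi_\varphi(B_\rho)\subset B_R$. Let $\mu=0$ in the convex case, and $\mu=|\nabla^2\varphi|\chi_{\{|x'|<\rho\}}$ otherwise. In both cases, $\nabla^2\varphi\ge-\mu I$ in $\{|x'|<\rho\}$ in the sense of distributions.

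\emph{Step 2: a trace inequality.} Every Lipschitz function $w$ with compact support in $B_\rho$ satisfies
\begin{equation}\label{trace}
\int_{\R^{n-1}}\mu(y')\,w(y',0)^2\,dy'\le16\,\ell^4c_1\int_{\R^n}|\nabla w|^2.
\end{equation}
This is trivial if $\mu=0$. Otherwise, for $j\in\mathbb Z$, let $E_j=\{y':|w(y',0)|\ge2^j\}$ and $w_j=\min\{1,(2^{1-j}|w|-1)_+\}$. The function $w_j\circ\Phi_\varphi^{-1}$ is a competitor for the capacity of $\Phi_\varphi(E_j\times\{0\})\subset\partial\Om\cap B_R$. Hence, by \eqref{curv},
\[
\int_{E_j}\mu\le\ell^4c_1\int_{\R^n}|\nabla w_j|^2=4^{1-j}\ell^4c_1\int_{\{2^{j-1}<|w|<2^j\}}|\nabla w|^2.
\]
The left-hand side of \eqref{trace} is at most $\sum_j4^{j+1}\int_{E_j}\mu$, and \eqref{trace} follows.

\emph{Step 3: mollification.} Let $\varrho_\ep$ be a standard mollifier of radius $\ep<\rho/(8\ell)$ in $\R^{n-1}$. Define
\[
\varphi_\ep=\varphi*\varrho_\ep+\ell\ep,\qquad B=B_{\rho/(4\ell)},\qquad D_\ep=B\cap\{x_n>\varphi_\ep\}.
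\]
Then $|\nabla\varphi_\ep|\le L$ and $\ep\le\varphi_\ep-\varphi\le2\ell\ep$. This gives $D_\ep\Subset\Om$, the assertion about compact sets, and $\Phi_{\varphi_\ep}^{-1}(B)\subset B_{\rho/2}$. Moreover, $\nabla^2\varphi_\ep\ge-(\mu*\varrho_\ep)I$ in $\{|x'|<\rho/2\}$.

If $w$ has compact support in $B_{\rho/2}$, apply \eqref{trace} to $w(y'+z',y_n)$ and integrate against $\varrho_\ep(z')\,dz'$. The result is \eqref{trace} with $\mu*\varrho_\ep$ in place of $\mu$. As this weight is bounded, the inequality extends to all $w\in W^{1,2}_0(B_{\rho/2})$. Given $W$ as in \eqref{adm}, with $D=D_\ep$, choose $w(y)=W_n(\Phi_{\varphi_\ep}(y',|y_n|))$. Then $\int_{\R^n}|\nabla w|^2\le2\ell^2\int_{D_\ep}|\nabla W|^2$, and \eqref{gris} yields
\[
\int_{D_\ep}\big[Q(\nabla W)-(\dv W)^2\big]\le n\ell^2\int_{\R^{n-1}}(\mu*\varrho_\ep)\,w(y',0)^2\,dy'\le32\,n\,\ell^8c_1\int_{D_\ep}|\nabla W|^2.
\]
By \eqref{const}, this is \eqref{adm}.
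\end{proof}

For $M>1$, define
\[
A_M(\xi)=a_M(|\xi|)\,\xi,\qquad a_M(s)=\big(\max\{1/M,\min\{s,M\}\}\big)^{p-2}.
\]
The map $A_M$ is continuous and is a gradient. Off two spheres, its differential has eigenvalues in $\{a_M(|\xi|),(p-1)a_M(|\xi|)\}$. Hence $A_M$ is Lipschitz and strongly monotone, with constants depending on $M$.

\begin{lemma}\label{apriori}
Assume \eqref{cases}, and let $D$ be an admissible subset of $B$. Let $v\in W^{1,2}(D;\R^N)$ vanish on $\Gamma$, and suppose that $V=A_M(\nabla v)$ has divergence in $L^2(D)$. If $\zeta\in C_0^\infty(B)$ and $0\le\zeta\le1$, then
\begin{equation}\label{local}
\|\zeta^{n+1}V\|_{W^{1,2}(D)}\le C\big(\|\dv V\|_{L^2(D)}+\|V\|_{L^1(D)}\big),
\end{equation}
where $C=C(n,N,p,L,B,\zeta)$ is independent of $M$ and $D$.
\end{lemma}

\begin{proof}
\emph{Step 1: $v$ is of class $W^{2,2}$ near each point of $D\cup\Gamma$.} This is the usual difference quotient argument, and its constants may depend on $M$ and $\phi$. Let $\tilde v=v\circ\Phi_\phi$ and $\tilde A(y',\xi)=A_M(\xi J)J^T$, where $J=(\nabla\Phi_\phi)^{-1}$ is a smooth function of $y'$ alone. Then $\dv\tilde A(y',\nabla\tilde v)\in L^2$. The map $\tilde A$ is Lipschitz and strongly monotone in $\xi$, and locally $|\tilde A(y',\xi)-\tilde A(z',\xi)|\le C|y'-z'||\xi|$.

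Let $\eta$ be a cut-off function supported in $\Phi_\phi^{-1}(B)$, and $\delta_h$ a difference quotient in one of the variables $y'$. Testing with $\delta_{-h}(\eta^2\delta_h\tilde v)$ bounds $\|\eta\,\delta_h\nabla\tilde v\|_{L^2}$ uniformly in $h$. Thus, locally up to $\{y_n=0\}$, the tangential gradient $\nabla'\tilde v$ is in $W^{1,2}$ and has zero trace, and $\tilde A(y',\nabla\tilde v)$ has tangential derivatives in $L^2$. By the equation, its last column $S$ satisfies $\partial_nS\in L^2$ as well. For difference quotients in $y_n$, strong monotonicity and Lipschitz continuity give
\[
|\delta_h\partial_n\tilde v|\le C\big(|\delta_hS|+|\delta_h\nabla'\tilde v|\big).
\]
So $\partial_n^2\tilde v$ is locally in $L^2$ too. Since $\nabla'\tilde v$ has zero trace, the rows of $\nabla v$, and hence those of $V$, are normal to $\Gamma$.

\emph{Step 2: a pointwise inequality.} We claim that
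\begin{equation}\label{point}
Q(\nabla V)\ge\gamma|\nabla V|^2\qquad\text{a.e.\ in }D.
\end{equation}
Put $H=\nabla^2v$ and $a=a_M(|\nabla v|)$. Almost everywhere outside $\{1/M<|\nabla v|<M\}$ one has $\nabla V=aH$, so that $Q(\nabla V)=|\nabla V|^2$. In that set,
\[
\partial_jV_i^\alpha=a\big(H^\alpha_{ij}+(p-2)\,\omega^\alpha_ih_j\big),\qquad\text{where}\quad\omega=\frac{\nabla v}{|\nabla v|},\quad h_j=\sum_{\alpha,i}\omega_i^\alpha H_{ij}^\alpha.
\]
If $p\ge2$, then $|\nabla V|\le(p-1)a|H|$, whereas
\[
Q(\nabla V)=a^2\Big(|H|^2+2(p-2)|h|^2+(p-2)^2\sum_\alpha(\omega^\alpha\cdot h)^2\Big)\ge a^2|H|^2.
\]
If $N=1$ and $p<2$, rotate the axes so that $\omega=e_1$ at the given point. Then $\partial_jV_i=a\lambda_iH_{ij}$, with $\lambda_1=p-1$ and $\lambda_i=1$ for $i>1$. Now \eqref{point} follows from $\lambda_i\lambda_j\ge(p-1)\lambda_i^2$.

\emph{Step 3: absorption.} Let $W=\zeta^{n+1}V$, so that $|\nabla W-\zeta^{n+1}\nabla V|\le C\zeta^n|V|$. By \eqref{point} and Young's inequality,
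\[
Q(\nabla W)\ge\tfrac34\gamma|\nabla W|^2-C|\zeta^nV|^2,\qquad|\dv W|^2\le2|\dv V|^2+C|\zeta^nV|^2.
\]
Apply \eqref{adm} to each row of $W$ and sum. With all norms taken over $D$, we find
\begin{equation}\label{cacc}
\|\nabla W\|_{L^2}\le C\big(\|\dv V\|_{L^2}+\|\zeta^nV\|_{L^2}\big).
\end{equation}
After flattening by $\Phi_\phi$ and even reflection, the Sobolev inequality gives $\|W\|_{L^{2n/(n-1)}}\le C\|\nabla W\|_{L^2}$. Since $\zeta^n|V|=|W|^{\frac n{n+1}}|V|^{\frac1{n+1}}$, H\"older's inequality yields
\[
\|\zeta^nV\|_{L^2}\le\|W\|_{L^{2n/(n-1)}}^{\frac n{n+1}}\|V\|_{L^1}^{\frac1{n+1}}\le C\|\nabla W\|_{L^2}^{\frac n{n+1}}\|V\|_{L^1}^{\frac1{n+1}}.
\]
Insert this in \eqref{cacc} and use Young's inequality to obtain \eqref{local}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ell}]
Write $G=A(\nabla u)\in L^{p'}(\Om)$. By homogeneity, it suffices to prove that $\|G\|_{W^{1,2}(\Om)}\le C$ whenever $\|g\|_{L^2(\Om)}\le1$.

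\emph{Step 1: $\|G\|_{L^1(\Om)}\le C$.} If $p\ge2$, testing with $u$ gives $\|\nabla u\|_{L^p}^p\le\|u\|_{L^2}\le C\|\nabla u\|_{L^p}$, which is enough. If $N=1$ and $p<2$, consider the finite integrals
\[
I_1=\int_\Om(1+|u|)^{p-2}|\nabla u|^p,\qquad I_2=\int_\Om(1+|u|)^{2p-2}.
\]
Testing with $((1+|u|)^{p-1}-1)\operatorname{sign}u\in W^{1,p}_0(\Om)\cap L^2(\Om)$ gives $(p-1)I_1\le I_2^{1/2}$. The Poincar\'e inequality for $(1+|u|)^{2/p'}-1\in W^{1,p}_0(\Om)$ gives $I_2\le C(1+I_1)$. Hence $I_1+I_2\le C$. Finally, $|\nabla u|^{p-1}$ is at most the integrand of $I_1$ where $|\nabla u|\ge(1+|u|)^{2-p}$, and at most that of $I_2$ elsewhere.

\emph{Step 2: the approximating problems.} Fix a ball $B$ from Lemma \ref{geom}. For $k\in\mathbb N$, make the following choices in order.
\begin{itemize}
\item Take $w_k\in C_0^\infty(\Om)$ with $w_k\to u$ in $W^{1,p}(\Om)$.
\item Take $\ep_k<1/k$ so small that $D_k:=D_{\ep_k}$ contains $B\cap\operatorname{supp}w_k$. Then $w_k$ vanishes on the corresponding graph $\Gamma_k$.
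\item Let $G_k$ be a mollification of $G\chi_\Om$, of radius smaller than $1/k$ and than $\operatorname{dist}(D_k,\partial\Om)$. Then $G_k\to G$ in $L^{p'}(\Om)$ and $\|\dv G_k\|_{L^2(D_k)}\le1$.
\item Set $m_k=1+|\nabla w_k|+|G_k|^{\frac1{p-1}}$ and $M_k=k+\sup m_k<\infty$.
\end{itemize}
The functions $m_k$ converge in $L^p(\Om)$. Passing to a subsequence, we may assume that $\nabla w_k$ and $G_k$ converge a.e. Minimizing a strongly convex functional of quadratic growth, we obtain $v_k\in w_k+W^{1,2}_0(D_k)$ such that
\[
\dv V_k=\dv G_k\quad\text{in }D_k,\qquad\text{where }V_k=A_{M_k}(\nabla v_k).
\]
Testing with $v_k-w_k$ shows that
\begin{equation}\label{zero}
\int_{D_k}e_k=0,\qquad\text{where }e_k=(V_k-G_k)\cdot(\nabla v_k-\nabla w_k).
\end{equation}
Since $|\nabla w_k|\le m_k-1$ and $|G_k|\le m_k^{p-1}$,
\begin{align*}
e_k&\ge|V_k||\nabla v_k|-(m_k-1)|V_k|-m_k^{p-1}|\nabla v_k|-m_k^p\\
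&=\big(|V_k|-m_k^{p-1}\big)\big(|\nabla v_k|-m_k\big)+|V_k|-2m_k^p.
\end{align*}
The increasing function $s\mapsto s\,a_{M_k}(s)$ equals $|V_k|$ at $s=|\nabla v_k|$. It equals $m_k^{p-1}$ at $s=m_k$, because $1\le m_k\le M_k$. The product above is therefore nonnegative, and
\begin{equation}\label{key}
e_k\ge|V_k|-2m_k^p\qquad\text{a.e.\ in }D_k.
\end{equation}

\emph{Step 3: the limit.} By \eqref{zero} and \eqref{key}, the norms $\|V_k\|_{L^1(D_k)}$ are bounded. Lemma \ref{apriori} then bounds $V_k$ in $W^{1,2}(O)$, for each open $O\Subset\Om\cap B$ and all large $k$. By Rellich's theorem and a diagonal argument, a subsequence of $\{V_k\}$ converges a.e.\ in $\Om\cap B$ to some $V$. Fatou's lemma gives
\begin{equation}\label{fatou1}
\|V\|_{L^1(\Om\cap B)}\le\liminf_k\|V_k\|_{L^1(D_k)}<\infty.
\end{equation}
As $A_M^{-1}\to A^{-1}$ locally uniformly when $M\to\infty$, we also have $\nabla v_k\to A^{-1}(V)$ a.e. Consequently $e_k\to F(A^{-1}(V),\nabla u)$ a.e. Now apply Fatou's lemma to the functions $(e_k-|V_k|+2m_k^p)\chi_{D_k}$, which are nonnegative by \eqref{key}. In view of \eqref{zero} and the convergence of $m_k^p\chi_{D_k}$ in $L^1$, the outcome is
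\begin{equation}\label{fatou2}
\int_{\Om\cap B}F(A^{-1}(V),\nabla u)+\limsup_k\|V_k\|_{L^1(D_k)}\le\|V\|_{L^1(\Om\cap B)}.
\end{equation}
Together, \eqref{fatou1} and \eqref{fatou2} force the integral of $F$ to vanish. Hence
\[
V=G\ \text{ a.e.\ in }\Om\cap B,\qquad\text{and}\qquad\|V_k\|_{L^1(D_k)}\to\|G\|_{L^1(\Om\cap B)}.
\]

Let $B'$ be the ball concentric with $B$ and of half its radius. Use \eqref{local} with $\zeta=1$ on $B'$. By weak lower semicontinuity and Step 1,
\[
\|G\|_{W^{1,2}(O)}\le C\big(1+\|G\|_{L^1(\Om)}\big)\le C
\]
for every open $O\Subset\Om\cap B'$, with $C$ independent of $O$. The same bound thus holds on $\Om\cap B'$. Finitely many of the balls $B'$ cover $\overline\Om$, and the proof is complete.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{convex}]
First, let $u$ be a weak solution whose data satisfy \eqref{data}. By Lemma \ref{time}, $\|f-u_t\|_{L^2(\Om_T)}\le2\mathcal E(f,\psi)$. Test the equation with products of a function of $t$ and a function of $x$, the latter ranging over a countable $C^1$-dense subset of $C_0^\infty(\Om)$. It follows that, for a.e.\ $t$,
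\[
-\dv A(\nabla u(\cdot,t))=f(\cdot,t)-u_t(\cdot,t)\in L^2(\Om)
\]
in the sense of distributions. Theorem \ref{ell} applies at each such $t$, and $t\mapsto A(\nabla u(\cdot,t))\in W^{1,2}(\Om)$ is measurable by Pettis' theorem. Squaring and integrating gives
\begin{equation}\label{final}
\|A(\nabla u)\|_{L^2((0,T);W^{1,2}(\Om))}\le C\,\mathcal E(f,\psi).
\end{equation}
This proves \eqref{goal} and \eqref{est} in case (b).

In case (a), apply \eqref{final} to the sequence $\{u_k\}$ constructed in the proof of Theorem \ref{exist}. There $\mathcal E(f_k,\psi_k)\to\mathcal E(f,\psi)$, and $A(\nabla u_k)\to A(\nabla u)$ a.e. Hence $A(\nabla u_k)\rightharpoonup A(\nabla u)$ in $L^2((0,T);W^{1,2}(\Om))$, and both \eqref{final} and the equation pass to the limit. In either case, all terms of the equation lie in $L^2(\Om_T)$, so it holds a.e.

It remains to show that \eqref{Xcond} implies \eqref{capcond}. Let $r$ be so small that each ball $B_r(x)$, with $x\in\partial\Om$, lies in a chart. Let $E\subset\partial\Om\cap B_r(x)$ have measure $s=\hh(E)>0$. Extend the function $\varphi$ of the chart to an $L$-Lipschitz function on $\R^{n-1}$. Then $E=\Phi_\varphi(E'\times\{0\})$, where $s/\ell\le|E'|\le s$. Let $v$ be a competitor for $\capa_{B_1(x)}(E)$, and set $w(y')=v(\Phi_\varphi(y',0))$. The trace inequality $W^{1,2}(\R^n)\to H^{1/2}(\R^{n-1})$ and the Poincar\'e inequality in $B_1(x)$ give $\int(1+|\xi|)|\widehat w|^2\,d\xi\le C\int|\nabla v|^2$. Here and below, $C=C(n,L)$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
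\[
\frac{s^2}{\ell^2}\le\Big(\int_{E'}w\Big)^2\le C\int|\nabla v|^2\ \int_{\R^{n-1}}\frac{|\widehat{\chi_{E'}}|^2}{1+|\xi|}\,d\xi.
\]
Split the last integral at $|\xi|=\lambda=s^{-1/(n-1)}$. Since $|\widehat{\chi_{E'}}|\le s$ and $\int|\widehat{\chi_{E'}}|^2\le s$, it is at most
\[
s^2\int_{\{|\xi|<\lambda\}}\frac{d\xi}{1+|\xi|}+\frac s\lambda\le Cs^2\,\Theta(s),
\]
provided that $r$, and hence $s$, is small enough. Thus $1\le C\,\Theta(s)\capa_{B_1(x)}(E)$, and
\[
\int_E|\mathcal B|\,d\hh\le\int_0^s|\mathcal B|^*(\sigma)\,d\sigma\le C\,\|\mathcal B\|_{X(\partial\Om\cap B_r(x))}\capa_{B_1(x)}(E).
\]
We may therefore take $c_2=c_1/C$.
\end{proof}

\end{document}
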